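\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\av}{\mathsf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tv}{\mathrm{TV}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Cutoff on expanders with almost commuting symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Markov chains; mixing times; cutoff; expanders; hypercube}
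\subjclass[2020]{60J10, 60B15, 05C48}

\begin{abstract}
We show that the random walk on a bounded-degree expander with $N$ vertices has cutoff whenever the graph has a group of automorphisms whose orbits have size $N^{1-o(1)}$ and in which two random elements commute with probability $N^{-o(1)}$. This proves Peres's conjecture on transitive expanders for all groups $G$ with $|G|^{1-o(1)}$ conjugacy classes, whatever the generators. We also show that the hypothesis is sharp, using a walk on the hypercube, driven by column operations and translations, which is an expander and has no cutoff from any starting point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Setting and main results}

Let $\cX$ be a set with $N\geq 3$ elements, and let $\{X_t\}_{t\geq0}$ be a Markov chain on $\cX$ whose transition matrix $P$ is symmetric, irreducible and aperiodic, with at most $\Delta$ nonzero entries in each row. Write $\pi$ for the uniform distribution, and set
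\[
d_x(t)=\|P^t(x,\cdot)-\pi\|_\tv,\qquad t_x(\varepsilon)=\min\{t\geq 0:\ d_x(t)\leq\varepsilon\}.
\]
The relaxation time is $\trel=1/(1-\lambda)$, where $\lambda$ is the largest modulus of a nontrivial eigenvalue of $P$. An \emph{expander sequence} is a sequence of such chains along which $N\to\infty$ while $\Delta$ and $\trel$ stay bounded. There is \emph{cutoff from $x$} if $t_x(\varepsilon)/t_x(1-\varepsilon)\to1$ for every $\varepsilon\in(0,1/2)$.

Peres conjectured that every sequence of vertex-transitive expanders has cutoff (see \cite{LP16,LPbook}). We prove this when the symmetries come close to commuting, in a weak sense. Let $G$ be a \emph{group of symmetries}, that is, a group of permutations of $\cX$ such that $P(gx,gy)=P(x,y)$ for all $g,x,y$. Let $k(G)$ be its number of conjugacy classes and $m$ the size of its smallest orbit, and define
\[
\kappa=\log\frac{|G|}{k(G)}+\log\frac Nm .
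\]
The ratio $k(G)/|G|$ is the probability that two independent uniform elements of $G$ commute. The second term vanishes when $G$ is transitive.

\begin{theorem}\label{thm:cutoff}
Consider an expander sequence with groups of symmetries such that $\kappa=o(\log N)$. For every $\varepsilon\in(0,1/2)$, uniformly in $x$, the time $t_x(1-\varepsilon)$ is of order $\log N$ and
\[
t_x(\varepsilon)-t_x(1-\varepsilon)=O\Big(\sqrt{(\kappa+\log\log N)\log N}\,\Big).
\]
Thus there is cutoff from every starting point, and from the worst one. In particular, every sequence of Cayley expanders on groups with $k(G)=|G|^{1-o(1)}$ has cutoff.
\end{theorem}

The last condition does not involve the generators. It holds if $G$ has an abelian subgroup of index $|G|^{o(1)}$, and also if the irreducible representations of $G$ have dimension $|G|^{o(1)}$. Theorem~\ref{thm:cutoff} therefore covers the Cayley expanders on $\F_2^{p+1}\rtimes\SL_2(\F_p)$ of Alon, Lubotzky and Wigderson \cite{ALW}, and any other Cayley expanders on these groups. It also covers every expanding abelian lift of a graph with $N^{o(1)}$ vertices, such as the large lifts of \cite{ACKM}. Explicit examples are given in Section~\ref{sec:examples}.

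Theorem~\ref{thm:cutoff} comes from a bound on the window which holds for all chains as above. Throughout the paper,
\[
\tau=\big\lceil \trel\,(1+\kappa+\log\log N)\big\rceil .
\]

\begin{theorem}\label{thm:window}
There is an absolute constant $C$ such that, for all $x\in\cX$ and $\varepsilon\in(0,1/2)$,
\[
t_x(\varepsilon)-t_x(1-\varepsilon)\leq C\log(1/\varepsilon)\;\trel\,\log\Delta\,\sqrt{\tau\big(\tau+t_x(1-\varepsilon)\big)} .
\]
\end{theorem}

Our last result shows that the hypothesis of Theorem~\ref{thm:cutoff} cannot be relaxed to $\kappa\leq c\log N$, even if one may choose the starting point.

\begin{theorem}\label{thm:sharp}
For every $c>0$, there are $\eta\in(0,1/4)$ and an expander sequence with groups of symmetries satisfying $\kappa\leq c\log N$, such that
\[
t_x(\eta)\geq 2\,t_x(1/4)\qquad\text{for all }x\in\cX .
\]
In particular, there is no cutoff from any starting point.
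\end{theorem}

These results do not settle Peres's conjecture in full. The symmetry groups in Theorem~\ref{thm:sharp} are not transitive, and simple groups such as $\SL_n(\F_2)$ have too few conjugacy classes for Theorem~\ref{thm:cutoff} to apply to their regular action.

\subsection*{Motivation and related work}

Ben-Hamou and Peres \cite{BHP} proved cutoff for the walk on $\{0,1\}^n\setminus\{\mathbf 0\}$ which adds one random coordinate to another, answering a question of Chung and Graham \cite{CG}. Their chain is one column of the walk on $\SL_n(\F_2)$ by random row additions, introduced in \cite{DSC}; see \cite{PTZ,BH,PS} for later work. Their proof reduces the chain to one or two statistics that can be followed in detail. Such a reduction is rarely available, and one would like to deduce cutoff from rough information, such as symmetry and a spectral gap. Row operations lead directly to this question: Kassabov \cite{Kas07} showed that, when performed on blocks, they turn $\SL_{3n}(\F_2)$ into a bounded-degree expander.

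The first transitive expanders known to have cutoff were the Ramanujan graphs, by the work of Lubetzky and Peres \cite{LP16}. Extensions were obtained in \cite{LLP,BL}, among others. These results rely on optimal or nearly optimal spectral bounds, which also locate the cutoff. Theorem~\ref{thm:cutoff} accepts any gap, and does not locate it. In the other direction, Lubetzky and Sly \cite{LS} built non-transitive expanders without cutoff from the worst starting point. We do not know of an earlier expander sequence for which cutoff fails from every starting point.

The closest work to ours is that of Salez \cite{Sal1,Sal2}, who showed that cutoff follows from concentration of the information content $-\log P^t(x,X_t)$. Section~\ref{sec:proof} is a version of his argument. Such concentration was established for non-negatively curved chains, including walks on abelian groups, in \cite{Sal1}, and for conjugacy-invariant walks in \cite{HHPS}. Recent papers treat abelian groups \cite{BHS}, nilpotent groups \cite{HHS} and random Cayley graphs of large degree \cite{Zhu}. Bounded-degree expanders, however, cannot be non-negatively curved \cite{Sal3}, and two copies of the walk drift apart under any coupling.

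Our method is to couple two copies so that, after a short time, they differ by a symmetry which has few conjugates. The copies may then be far apart, but each one determines the other up to a small number of possibilities. This turns out to be enough to control the information content. The observation that a large commuting probability provides many elements with few conjugates goes back to Neumann \cite{Neu}. The mechanism behind Theorem~\ref{thm:sharp} is that the cover time of a cycle is not concentrated, which also explains the absence of cutoff for the lamplighter walk on a cycle (see \cite{PR}).

\subsection*{Outline of the paper}

In Section~\ref{sec:info} we show that the information content is concentrated. Theorems~\ref{thm:cutoff} and~\ref{thm:window} are deduced in Section~\ref{sec:proof}. Section~\ref{sec:examples} applies them to walks driven by row operations, and Section~\ref{sec:sharp} contains the proof of Theorem~\ref{thm:sharp}.

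\section{The information content}\label{sec:info}

We will use the usual $\ell^2$ estimate in the following form: if a probability measure $\nu$ satisfies $\nu\leq M\pi$ pointwise, then
\begin{equation}\label{eq:l2}
\|\nu P^s-\pi\|_\tv\leq \tfrac12\sqrt M\,e^{-s/\trel}\qquad\text{for all } s\geq0 .
\end{equation}
Let $\dist$ be the distance in the graph that joins $y$ and $z$ when $P(y,z)>0$. It is invariant under $G$, and a ball of radius $r$ has at most $(\Delta+1)^r$ points.

Let $\cS$ be the set of elements of $G$ with at most $2|G|/k(G)$ conjugates. This set is closed under inversion and conjugation. The average size of a conjugacy class is $|G|/k(G)$, so at least half of the classes lie in $\cS$, and
\begin{equation}\label{eq:S}
|\cS|\geq k(G)/2 .
\end{equation}
We write $\cS^2$ for the set of products of two elements of $\cS$. Each such product has at most $4e^{2\kappa}$ conjugates.

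\begin{lemma}\label{lem:coupling}
For all $y,y'\in\cX$, there is a coupling of $Y\sim P^\tau(y,\cdot)$ and $Y'\sim P^\tau(y',\cdot)$ such that
\[
\PP\big(Y'\in\cS^2Y\big)\geq 1-\frac1{\log N}.
\]
\end{lemma}

\begin{proof}
Let $U$ be uniform on $\cS$ and independent of $Y$. The stabilizer of $y$ has at most $|G|/m$ elements, so by \eqref{eq:S}, for every $z\in\cX$,
\[
\PP(Uy=z)\leq\frac{|G|}{m|\cS|}\leq\frac{2e^\kappa}{N}.
\]
Since $U$ is a symmetry, $UY$ has the law at time $\tau$ of the chain started from $Uy$. By \eqref{eq:l2} and the definition of $\tau$, the distance from this law to $\pi$ is at most
\[
\tfrac12\sqrt{2e^\kappa}\,\frac{e^{-1-\kappa}}{\log N}\leq\frac1{2\log N}.
\]
The same holds for $U'Y'$, where $U'$ is uniform on $\cS$ and independent of $Y'$. We may thus couple $UY$ and $U'Y'$ so that they agree with probability at least $1-1/\log N$. Then sample $(U,Y)$ and $(U',Y')$ from their conditional laws given these two points. When the points agree, $Y'=(U')^{-1}UY\in\cS^2Y$.
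\end{proof}

The set $\cS^2$ may be very large. The next lemma says that a small set of symmetries suffices to relate nearby points.

\begin{lemma}\label{lem:few}
There is a set $\cD\subset G$, closed under inversion and of size at most $8e^{3\kappa}(\Delta+1)^{4\tau}$, with the following property: if $\dist(y,y')\leq4\tau$ and $y'\in\cS^2y$, then $y'\in\cD y$.
\end{lemma}

\begin{proof}
Choose one point $o$ in each orbit of $G$; there are at most $N/m\leq e^\kappa$ orbits. For each such $o$ and each $z\in\cS^2o$ with $\dist(o,z)\leq4\tau$, choose $g_{o,z}\in\cS^2$ which maps $o$ to $z$. Let $\cD$ consist of all conjugates of the elements $g_{o,z}$ and of their inverses. Then
\[
|\cD|\leq 2\cdot e^\kappa\cdot(\Delta+1)^{4\tau}\cdot4e^{2\kappa}.
\]
Given $y,y'$ as in the statement, take $h\in G$ such that $hy$ is one of the chosen points $o$, and put $z=hy'$. We have $\dist(o,z)\leq4\tau$, and $z\in\cS^2o$ because $\cS^2$ is closed under conjugation. Hence $y'=h^{-1}g_{o,z}h\,y\in\cD y$.
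\end{proof}

Say that $y$ and $y'$ are \emph{close} if $\dist(y,y')\leq4\tau$ or $y'\in\cD y$. This relation is symmetric. Every point is close to at most $e^{\Lambda-1}$ points, where
\[
\Lambda=4\tau\log(\Delta+1)+3\kappa+4 .
\]
Since $\tau\geq1+\kappa$ and $\Delta\geq2$, we have $\Lambda=O(\tau\log\Delta)$, with an absolute constant.

The information content may take very different values at close points. We therefore replace it by an infimal convolution, which is Lipschitz and, as we shall see, rarely much smaller.

\begin{lemma}\label{lem:lip}
Let $p$ be a probability measure on $\cX$ and $I=-\log p$. There is a function $F:\cX\to[0,\log N]$ such that $F\leq I$, such that $|F(y)-F(y')|\leq\Lambda$ whenever $y$ and $y'$ are close, and such that
\begin{equation}\label{eq:IF}
p\{I-F>v\}\leq3e^{-v}\qquad\text{for all } v>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be the distance in the graph that joins close points, and define
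\[
F(y)=\min\Big\{\log N,\ \min_{z\in\cX}\big(I(z)+\Lambda\rho(y,z)\big)\Big\}.
\]
Only \eqref{eq:IF} needs proof. At most $e^{(\Lambda-1)j}$ points lie at $\rho$-distance $j$ from a given point, so
\[
\sum_ye^{-F(y)}\leq1+\sum_zp(z)\sum_ye^{-\Lambda\rho(y,z)}\leq1+\sum_{j\geq0}e^{-j}\leq3 .
\]
On the set $\{I-F>v\}$ we have $p\leq e^{-v}e^{-F}$. Summing over this set gives \eqref{eq:IF}.
\end{proof}

\begin{proposition}\label{prop:conc}
Let $x\in\cX$, $t\geq0$, $I=-\log P^t(x,\cdot)$ and $\sigma=(\Lambda+1)\sqrt{1+t/\tau}$. There is a number $a$ such that, for all $u\geq2$,
\[
\PP_x\big(|I(X_t)-a|>u\sigma\big)\leq5e^{-u}.
\]
\end{proposition}

\begin{proof}
Let $F$ be given by Lemma~\ref{lem:lip} for $p=P^t(x,\cdot)$. We first show that, for every $s\geq0$,
\begin{equation}\label{eq:osc}
|P^sF(y)-P^sF(y')|\leq\Lambda+1\qquad\text{whenever }\dist(y,y')\leq2\tau .
\end{equation}
Run one copy of the chain from $y$ and one from $y'$. If $s\leq\tau$, then under any coupling their positions at time $s$ are within distance $4\tau$, hence close, and \eqref{eq:osc} follows.

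If $s>\tau$, couple their positions $Y,Y'$ at time $\tau$ as in Lemma~\ref{lem:coupling}. We have $\dist(Y,Y')\leq4\tau$. By Lemma~\ref{lem:few}, with probability at least $1-1/\log N$ there is $g\in\cD$ such that $Y'=gY$. On this event, let the second copy be the image of the first under $g$ from time $\tau$ on. This is a valid coupling because $g$ is a symmetry, and the final positions are close. On the complementary event, let the copies run independently; the values of $F$ differ by at most $\log N$. Taking expectations gives \eqref{eq:osc}.

Now let $J=\lceil t/\tau\rceil$ and $s_j=\min(j\tau,t)$, and consider the martingale
\[
M_j=P^{t-s_j}F(X_{s_j}),\qquad 0\leq j\leq J .
\]
It goes from the constant $a=\EE_xF(X_t)$ to $F(X_t)$. Given $X_{s_{j-1}}$, the possible values of $X_{s_j}$ are within distance $2\tau$ of each other. By \eqref{eq:osc}, the variable $M_j$ is then confined to an interval of length $\Lambda+1$. Since $J(\Lambda+1)^2\leq\sigma^2$, the Azuma--Hoeffding inequality yields
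\[
\PP_x\big(|F(X_t)-a|>u\sigma/2\big)\leq2e^{-u^2/2}\leq2e^{-u}.
\]
Finally, $I-F\geq0$, and as $\sigma\geq2$, inequality \eqref{eq:IF} gives
\[
\PP_x\big(I(X_t)-F(X_t)>u\sigma/2\big)\leq3e^{-u}.
\]
Adding the two bounds completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:cutoff} and~\ref{thm:window}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $t=t_x(1-\varepsilon)$ and $p=P^t(x,\cdot)$, and take $I$, $\sigma$ and $a$ as in Proposition~\ref{prop:conc}. The set $A=\{y:\ p(y)>2/(\varepsilon N)\}$ satisfies $\pi(A)\leq\varepsilon/2$. Since $d_x(t)\leq1-\varepsilon$, it follows that $p(A)\leq1-\varepsilon/2$. In other words,
\[
p\big\{I\geq\log N-\log(2/\varepsilon)\big\}\geq\varepsilon/2 .
\]
With $u=\log(20/\varepsilon)$, Proposition~\ref{prop:conc} gives $p\{|I-a|\leq u\sigma\}\geq1-\varepsilon/4$. These two events must intersect, so $a\geq\log N-\log(2/\varepsilon)-u\sigma$. Consequently, the set
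\[
B=\{I\geq\log N-w\},\qquad\text{where } w=2u\sigma+\log(2/\varepsilon),
\]
satisfies $p(B)\geq1-\varepsilon/4$.

Let $\nu$ be $p$ conditioned on $B$. Then $\|p-\nu\|_\tv\leq\varepsilon/4$ and $\nu\leq2e^w\pi$. By \eqref{eq:l2}, for $s=\lceil\trel(w/2+\log(2/\varepsilon))\rceil$,
\[
d_x(t+s)\leq\frac\varepsilon4+\|\nu P^s-\pi\|_\tv\leq\varepsilon .
\]
Thus $t_x(\varepsilon)-t\leq s=O(\trel\,\sigma\log(1/\varepsilon))$. It remains to note that
\[
\sigma=O\big(\log\Delta\sqrt{\tau(\tau+t)}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
At time $t$ the chain is supported on at most $\Delta^t$ points, so $d_x(t)\geq1-\Delta^t/N$. Together with \eqref{eq:l2}, this gives
\begin{equation}\label{eq:order}
\frac{\log(\varepsilon N)}{\log\Delta}\leq t_x(1-\varepsilon)\leq t_x(\varepsilon)\leq\trel\log(N/\varepsilon)+1 .
\end{equation}
Along the sequence, both sides are of order $\log N$, while $\tau=O(\kappa+\log\log N)=o(\log N)$. The bound on the window now follows from Theorem~\ref{thm:window}. It is uniform in $x$, so it also applies to the worst-case mixing times. Finally, a walk which multiplies on the left by random elements of a group $G$ has the right translations as a transitive group of symmetries, and then $\kappa=\log(|G|/k(G))$.
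\end{proof}

\section{Walks driven by row operations}\label{sec:examples}

Let $n$ be a multiple of $3$, and view $n\times n$ matrices over $\F_2$ as $3\times3$ block matrices. Let $\Sigma_n\subset\SL_n(\F_2)$ be the list of the $18$ matrices obtained from the identity by inserting, in one off-diagonal block, either the identity, or the cyclic permutation matrix, or the matrix unit $E_{11}$. These matrices are involutions.

The last two blocks generate the ring of $\frac n3\times\frac n3$ matrices over $\F_2$. Hence $\SL_n(\F_2)$ is a quotient of the elementary group $\mathrm{EL}_3(\Z\langle a,b\rangle)$, and $\Sigma_n$ is the image of its standard generating set. This group has property~(T), by a theorem of Ershov and Jaikin-Zapirain \cite[Theorem~1.1]{EJ}; see also \cite{Kas07}. We use the following consequence. There is an absolute constant $\gamma\in(0,1]$ such that, in every unitary representation of $\SL_n(\F_2)$,
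\begin{equation}\label{eq:T}
\langle(\mathrm{Id}-Q)f,f\rangle\geq\gamma\,\|f-\av f\|^2,\qquad\text{where } Q=\frac12\,\mathrm{Id}+\frac1{36}\sum_{s\in\Sigma_n}s
\end{equation}
and $\av$ is the projection onto the invariant vectors. Note that $Q$ is positive semidefinite.

Fix an integer $r$, and let $K=\SL_n(\F_2)$ act on the space of tensors $V=(\F_2^n)^{\otimes r}$. Put $v=e_1\otimes\dots\otimes e_r$. Given a list $\Sigma$ of involutions generating $K$, consider the following walk on $V\rtimes K$. With probability $1/2$ it stays put, with probability $1/4$ it multiplies on the left by $v$, and with probability $1/4$ it multiplies on the left by a uniform element of $\Sigma$.

\begin{proposition}\label{prop:examples}
Let $n\to\infty$.
\begin{enumerate}[\upshape(a)]
\item If $r\geq3$, $n$ is a multiple of $3$ and $\Sigma=\Sigma_n$, then these walks form an expander sequence. They have cutoff at a time of order $n^r$, with window $O(n^{1+r/2})$.
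\item If $r\geq6$ and $\Sigma$ is the set of all $n(n-1)$ row additions, then the walk has cutoff.
\end{enumerate}
\end{proposition}

In case (b), the projection of the walk onto $K$ is a lazy version of the matrix walk of \cite{DSC,BHP}.

\begin{proof}
We bound the relaxation time by the argument of \cite{ALW}. Let $\gamma_K$ be the spectral gap of $\Sigma$ in $K$. It is bounded below in case (a), by \eqref{eq:T}. In case (b), Kassabov's estimate \cite[Section~3.2]{Kas05} gives $1/\gamma_K=O(n)$; see also \cite{BH}.

Let $f$ be a function of mean zero on $V\rtimes K$, and let $\cE(f)$ be its Dirichlet form. Denote by $\av_K$ and $\av_V$ the averages over $K$ and $V$ in the left regular representation. We have
\[
\|f-\av_Kf\|^2=O\big(\cE(f)/\gamma_K\big),\qquad\|vf-f\|^2=O\big(\cE(f)\big).
\]
By the triangle inequality, $\|gvg^{-1}f-f\|^2=O(\cE(f)/\gamma_K)$ for every $g\in K$.

A nonzero $r$-linear form over $\F_2$ equals $1$ on at least a fraction $2^{-r}$ of all $r$-tuples of vectors. At most a fraction $2^{r-n}$ of these tuples are linearly dependent. So, for large $n$, every nontrivial character of $V$ equals $-1$ on at least a fraction $2^{-r-1}$ of the $K$-orbit of $v$. Expanding $f$ in characters of $V$ and averaging over $g$, we get $\|f-\av_Vf\|^2=O(\cE(f)/\gamma_K)$. Since $\av_V\av_Kf=0$,
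\[
\|f\|\leq\|f-\av_Vf\|+\|f-\av_Kf\|.
\]
As the walk is lazy, this proves that $\trel=O(1/\gamma_K)$.

The right translations by $V$ form an abelian group of symmetries which acts freely, with $|K|$ orbits. For this group $\kappa=\log|K|\leq n^2$, whereas $\log N$ is of order $n^r$. Part (a) follows from Theorem~\ref{thm:cutoff}. In case (b), we have $\trel=O(n)$, $\tau=O(n^3)$ and $\log\Delta=O(\log n)$. By \eqref{eq:order}, the time $t=t_x(1-\varepsilon)$ is at least of order $n^r/\log n$. Theorem~\ref{thm:window} bounds the window by $O(n^{5/2}\log n\,\sqrt t\,)$, which is $o(t)$ when $r\geq6$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We first construct an expander sequence with no cutoff from any starting point. The symmetries will be added at the end.

\subsection*{A walk on the hypercube}

Let $W$ be the space of $n\times3n$ matrices over $\F_2$. Let $E\in W$ be the matrix whose only nonzero entry is in position $(1,1)$, and let $H=(\mathrm{Id}_n\ \,0\ \,0)\in W$. An integer $b\geq1$ and a number $\alpha\in(0,1/8]$ will be chosen later, independently of $n$. The state space is the hypercube $W^b$, of dimension $3bn^2$. From the state $(x^1,\dots,x^b)$, the chain makes one of the following moves.
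\begin{itemize}
\item With probability $1/4$, it rotates the rows of all $b$ matrices cyclically by one position, in a common random direction.
\item With probability $1/4$, it multiplies all $b$ matrices on the right by a common matrix $s$, which is the identity with probability $1/2$ and is otherwise uniform in $\Sigma_{3n}$.
\item With probability $1/4$, it adds $\beta_iE$ to $x^i$ for each $i$, where the $\beta_i$ are fresh uniform bits.
\item With probability $\alpha$, it does the same with $H$ in place of $E$.
\end{itemize}
Otherwise it stays put. The transition matrix $P$ is symmetric and has at most $2^{b+1}+21$ nonzero entries in each row. We will apply the following consequence of \eqref{eq:T} twice.

\begin{lemma}\label{lem:kill}
Let $\SL_{3n}(\F_2)$ act on a finite set $Z$, and let $A\subset Z$ contain at least a quarter of each orbit. With $\gamma_1=\gamma/13$, every $f\in\ell^2(Z)$ satisfies
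\[
\langle(\mathrm{Id}-Q)f,f\rangle+\|\ind_Af\|^2\geq\gamma_1\|f\|^2 .
\]
\end{lemma}

\begin{proof}
The function $\av f$ is constant on each orbit, so
\[
\|\av f\|\leq2\|\ind_A\av f\|\leq2\|\ind_Af\|+2\|f-\av f\|.
\]
Hence $\|f\|\leq2\|\ind_Af\|+3\|f-\av f\|$. Now apply the Cauchy--Schwarz inequality and \eqref{eq:T}.
\end{proof}

\subsection*{Expansion}

Identify $W$ with its dual through $\langle\xi,x\rangle=\sum_{i,j}\xi_{ij}x_{ij}$, and write $P$ in the basis of nontrivial characters $\xi=(\xi^1,\dots,\xi^b)\neq0$. The column moves permute the characters, and their average is the operator $Q$ for the action $\xi\mapsto\xi g^{-\top}$. The fourth move acts as multiplication by $1-\ind_A$, where
\[
A=\{\xi:\ \langle\xi^i,H\rangle=1\text{ for some }i\}.
\]
If $g$ is uniform in $\SL_{3n}(\F_2)$, then $Hg$ is uniform among the matrices of rank $n$, which make up at least a fraction $1-2^{-2n}$ of $W$. So for $\xi^i\neq0$ we have $\langle\xi^i,Hg\rangle=1$ with probability at least $\frac12-2^{-2n}\geq\frac14$. Thus $A$ contains at least a quarter of each orbit.

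Each of the four moves contributes a positive semidefinite term to $\mathrm{Id}-P$. Keeping the second and the fourth, Lemma~\ref{lem:kill} shows that $P$ has spectral gap at least $\alpha\gamma_1$. The holding probability is at least $1/8$, so $\trel$ is bounded.

\subsection*{The law given the skeleton}

Call \emph{skeleton} the record of all choices made up to time $t$, except for the bits $\beta_i$. There are at most $24^t$ skeletons. Let $R_r$ be the rotation matrix accumulated by time $r$, and $S_r$ the product of the column moves up to time $r$. The matrices $R_r^{-1}X_r^iS_r^{-1}$ change only at the times when $E$ or $H$ is used. Therefore, given the skeleton, $X_t$ is uniform on an affine subspace of $W^b$ of dimension $b\dim U_t$, where
\[
U_t=\operatorname{span}\big\{R_r^{-1}LS_r^{-1}:\ r\leq t,\ \text{step $r$ uses } L\in\{E,H\}\big\}\subset W .
\]
The matrix $R_r^{-1}E$ has a single nonzero entry, in position $(j_r,1)$, where $\{j_r\}$ is a lazy simple random walk on the cycle $\Z/n\Z$. We will see that the mixing of the chain is governed by the way this walk covers the cycle.

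\subsection*{Upper bound}

We show that there is an absolute constant $C_1\geq1$ such that, with $t_1=\lceil C_1n^2\rceil$,
\begin{equation}\label{eq:upper}
\max_xd_x(t_1)\leq\frac15\qquad\text{for all large }n,
\end{equation}
whatever the values of $b$ and $\alpha$. If $U_{t_1}=W$, then $X_{t_1}$ is uniform given the skeleton. So it suffices to bound $\PP(U_{t_1}\neq W)$.

Let $\ell_j$ be the number of steps $r\leq t_1$ which are not rotations and for which $j_r=j$. Put $C_2=12/\gamma_1$. We claim that $C_1$ can be chosen so that
\begin{equation}\label{eq:local}
\PP\big(\min_j\ell_j\geq C_2n\big)\geq\frac56\qquad\text{for all large }n .
\end{equation}
The rotations form a simple random walk on $\Z$, read modulo $n$. Let $v_j(s)$ be the number of visits to $j\in\Z$ during its first $s$ steps. By the invariance principle for local times (see \cite{Kni} and \cite[Chapter~10]{Rev}), for fixed $C$, the variable $n^{-1}\min_{0\leq j\leq n}v_j(\lfloor Cn^2\rfloor)$ converges in law to the minimum over $[0,1]$ of the Brownian local time at time $C$. This minimum tends to infinity with $C$. We may thus fix $C_1$ so that, for large $n$, with probability at least $9/10$, every point of the cycle is visited at least $C_2n$ times during the first $\lfloor t_1/5\rfloor$ rotations.

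Each visit is followed by an independent geometric number of other steps, with mean $3$. With probability $1-o(1)$, all these visits are over by time $t_1$. By a Chernoff bound and a union bound over $j$, with probability $1-o(1)$, the first $\lceil C_2n\rceil$ visits to each point $j$ are followed by at least $C_2n$ such steps in total. This proves \eqref{eq:local}.

Now condition on the times and directions of the rotations. If $U_{t_1}\neq W$, then some nonzero $\xi\in W$ is orthogonal to $U_{t_1}$. For such a $\xi$, the entry $(j_r,1)$ of $\xi S_r^{-\top}$ vanishes at every step $r$ which uses $E$. View $r\mapsto\xi S_r^{-\top}$ as a Markov chain, killed when this condition fails. A step which is not a rotation, and is taken while $j_r=j$, has the sub-Markov kernel
\[
T_j=\tfrac13Q+\tfrac13(1-\ind_{A_j})+\tfrac13\mathrm{Id},\qquad\text{where } A_j=\{\xi:\ \xi_{j1}=1\}.
\]
For a nonempty set $J$ of rows, let $Z_J$ be the set of matrices whose nonzero rows are exactly those of $J$. It is invariant under the column moves, and $|Z_J|\leq2^{3n|J|}$. On $\ell^2(Z_J)$, each $T_j$ is a positive semidefinite contraction. If $j\in J$, then $A_j$ contains at least half of each orbit in $Z_J$, so $\|T_j\|\leq1-\gamma_1/3$ by Lemma~\ref{lem:kill}.

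The expected number of starting points in $Z_J$ that survive is $\langle\ind,T\ind\rangle$, where $T$ is a product of kernels in which $T_j$ occurs $\ell_j$ times. If $\min_j\ell_j\geq C_2n$, this is at most
\[
|Z_J|\prod_{j\in J}(1-\gamma_1/3)^{\ell_j}\leq\big(2^{3n}e^{-4n}\big)^{|J|}\leq e^{-n|J|}.
\]
The sum over all nonempty $J$ is at most $(1+e^{-n})^n-1=o(1)$. Hence $\PP(U_{t_1}\neq W)\leq\frac16+o(1)$, which proves \eqref{eq:upper}.

\subsection*{Lower bound}

We now fix $\alpha=1/(9C_1)$ and $b=\lceil11C_1\rceil$. By Donsker's theorem, there is $\eta\in(0,1/4)$ such that, for large $n$, the walk $\{j_r\}$ stays within distance $n/4$ of its starting point up to time $2t_1$ with probability at least $2\eta$. By the law of large numbers, with probability $1-o(1)$, the matrix $H$ is used at most $n^2/2$ times up to time $2t_1$.

Suppose that both events occur. The generators of $U_{2t_1}$ coming from $E$ are supported on at most $n/2+1$ rows, so
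\[
\dim U_{2t_1}\leq3n\Big(\frac n2+1\Big)+\frac{n^2}2=2n^2+3n .
\]
Take the union of the corresponding affine subspaces over all such skeletons. For every starting point $x$, we obtain a deterministic set which contains $X_{2t_1}$ with probability at least $2\eta-o(1)$. Its size is at most
\[
24^{2t_1}\,2^{b(2n^2+3n)}=o\big(2^{3bn^2}\big),
\]
because $b>2C_1\log_224$. Consequently,
\begin{equation}\label{eq:lower}
\min_xd_x(2t_1)>\eta\qquad\text{for all large }n .
\end{equation}
By \eqref{eq:upper} and \eqref{eq:lower}, the walk on $W^b$ has no cutoff from any starting point.

\subsection*{Adding symmetries}

Given $c>0$, let $n'$ be the smallest multiple of $3$ such that $(n')^3\geq6bn^2/c$. Let $P'$ be the walk on $V\rtimes\SL_{n'}(\F_2)$ from Proposition~\ref{prop:examples}(a), with $r=3$. The logarithm of the size of this group is $O(n^2)$. By \eqref{eq:l2}, there is an integer $q$, independent of $n$, such that the chain $(P')^q$ is within $o(1)$ of equilibrium at time $t_1$.

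Consider the chain $P\otimes(P')^q$, whose two coordinates move simultaneously and independently. Its degree and its relaxation time are bounded. For large $n$, from every starting point, its distance to equilibrium at time $t_1$ is at most $\frac15+o(1)\leq\frac14$, by \eqref{eq:upper}. At time $2t_1$ the distance exceeds $\eta$, by \eqref{eq:lower} and projection onto the first coordinate. Thus $t_x(\eta)>2t_1\geq2t_x(1/4)$ for all $x$.

Finally, right translation by $V$ in the second coordinate gives an abelian group of symmetries which acts freely. Since $\log N\geq(n')^3\log2$, this group satisfies
\[
\kappa=\log\big(|W|^b\,|\SL_{n'}(\F_2)|\big)\leq\big(3bn^2+(n')^2\big)\log2\leq\Big(\frac c2+o(1)\Big)\log N .
\]
Discarding finitely many values of $n$ completes the proof of Theorem~\ref{thm:sharp}. \qed

\end{document}
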